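# An elementary proof of Thompson's theorem on the diagonals of complex symmetric matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson (1979) characterized the diagonals of complex symmetric matrices with prescribed singular values. We give a short proof of the full theorem using only Takagi's factorization and elementary linear algebra. Necessity follows from one trace estimate. Sufficiency follows from the $2\times2$ case and one induction, which concerns only diagonals of the form $(x,0,\dots,0)$. The proof is constructive and needs no separate treatment of repeated or zero singular values.

## 1. Introduction

Let $s_1\ge\dots\ge s_n\ge0$ and $r_1\ge\dots\ge r_n\ge0$. Write

$$
S_k=s_1+\dots+s_k,\qquad R_k=r_1+\dots+r_k,\qquad \sigma=S_n,\qquad m=R_n,
$$

with $S_0=R_0=0$. Note that $2R_p-m=\sum_{i\le p}r_i-\sum_{i>p}r_i$.

**Theorem (Thompson [8]).** *Let $d\in\mathbb C^n$, and let $r_1\ge\dots\ge r_n$ be the moduli of its entries. There is a complex symmetric matrix with diagonal $d$ and singular values $s_1,\dots,s_n$ if and only if*

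$$
R_k\le S_k\qquad(1\le k\le n),\tag{T1}
$$

$$
2R_{k-1}-m\le\sigma-2s_k\qquad(1\le k\le n),\tag{T2}
$$

$$
2R_{n-3}-m\le\sigma-2(s_{n-1}+s_n)\qquad(\text{if } n\ge3).\tag{T3}
$$

### Previous proofs

I know of two earlier proofs. The history given here follows [5].

The original proof is in Thompson's 42-page paper [8]. In a note added in proof, he suggested that Lie theory should explain the result without an elaborate analysis of cases. Tam [7] described the real parts of the diagonals by Lie theory, but that description does not detect (T2) or (T3).

Luan and Tam [5] recently gave a geometric proof of the whole theorem. They prove necessity using Lagrangian subspaces of $\mathbb C^{2n}$. Their proof of sufficiency has four steps:

1. The real convexity theorem of O'Shea and Sjamaar [6] identifies the set of diagonal moduli with a moment polytope.
2. The criterion of Berenstein and Sjamaar [1] describes that polytope by inequalities indexed by Schubert classes.
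3. A degree count and two combinatorial lemmas reduce those inequalities to (T1)–(T3).
4. A limiting argument handles repeated and zero singular values.

### What is new

The main contribution is a direct proof of sufficiency that replaces all four steps. The $2\times2$ case shows that the attainable diagonals are closed under majorization (Lemma 2). This reduces the problem to diagonals with one nonzero entry. We construct those by intersecting two intervals or, in order four, two rectangles (Lemma 3).

No symplectic geometry, convexity theorem or Schubert calculus is used. Neither is the Schur–Horn theorem or Thompson's theorem for nonsymmetric matrices. The proof also builds the required matrix by at most $2n-1$ unitary congruences acting on two coordinates each, apart from a permutation and a choice of phases.

Several ideas are borrowed, although everything needed is proved here.

- Section 2 shortens the dimension counts of [5, §3] by working directly with the Takagi factor. This removes the Lagrangians, the bivectors and the perturbation.
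- The numbers $\eta_p$, the inequalities (5) and (8), and the majorizing vector $z$ appear in [5, §7]. There the attainability of $z$ is deduced from Thompson's theorem. We construct $z$ directly and deduce the theorem from it.
- Lemma 2 uses the classical transfers of Hardy, Littlewood and Pólya [3].
- Splitting off one diagonal entry with a $2\times2$ block, as in Lemma 3, is familiar from proofs of the Schur–Horn theorem such as [2].

### Preliminaries

We quote only **Takagi's factorization** [4, Corollary 4.4.4]: the complex symmetric matrices with singular values $s$ are exactly the matrices $U\Sigma U^T$, where $U$ is unitary and $\Sigma=\operatorname{diag}(s_1,\dots,s_n)$.

Let $M(s)$ be the set of nonnegative vectors that occur as diagonals of such matrices. Congruence by permutation matrices and diagonal unitary matrices changes the order and the phases of the diagonal entries arbitrarily. So the theorem says that $r\in M(s)$ if and only if (T1)–(T3) hold.

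## 2. Necessity

We use the following evident bounds. If $0\le c_j\le1$ and $\sum_j c_j=k$, then

$$
s_{n-k+1}+\dots+s_n\le\sum_jc_js_j\le S_k.\tag{1}
$$

Let $B=U\Sigma U^T$ with $|b_{ii}|=r_i$. Since $r_i\le\sum_j|u_{ij}|^2s_j$, taking $c_j=\sum_{i\le k}|u_{ij}|^2$ in (1) gives **(T1)**.

To *rotate* row $i$ of $U$ is to multiply it by a number $\omega$ of modulus one. This multiplies $b_{ii}$ by $\omega^2$ and the $i$th coordinate of each vector $Uv$ by $\omega$. The other diagonal entries and coordinates do not change.

Fix $p$, and rotate the first $p$ rows so that $b_{ii}=-r_i$ for $i\le p$. We claim that if $v_1,\dots,v_\ell\in\mathbb R^n$ are orthonormal and every $w_j=Uv_j$ is real, then

$$
2R_p-m\le\sigma-2\sum_{j=1}^{\ell} v_j^T\Sigma v_j.\tag{2}
$$

Indeed, write $U=X+\mathrm iY$ with $X,Y$ real. Then

$$
\operatorname{Re}B=X\Sigma X^T-Y\Sigma Y^T,\qquad \sigma=\operatorname{tr}(X\Sigma X^T+Y\Sigma Y^T).
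$$

The $w_j$ are orthonormal and $X\Sigma X^T$ is positive semidefinite, so

$$
2R_p-m\le-\operatorname{Re}\operatorname{tr}B=\sigma-2\operatorname{tr}(X\Sigma X^T)\le\sigma-2\sum_jw_j^TX\Sigma X^Tw_j.
$$

Since $X^Tw_j=\operatorname{Re}(U^*w_j)=v_j$, this is (2).

We will choose the $v_j$ in the real subspace

$$
W=\{v\in\mathbb R^n:(Uv)_1,\dots,(Uv)_p\text{ are real}\},\qquad \dim W\ge n-p.
$$

We are still free to rotate the last $n-p$ rows.

**Proof of (T2).** Take $p=k-1$. By dimension, $W$ contains a unit vector $v$ supported on the first $k$ coordinates, and then $v^T\Sigma v\ge s_k$. Rotate rows $k,\dots,n$ to make $Uv$ real, and apply (2).

**Proof of (T3).** Take $p=n-3$, so that $\dim W\ge3$. The two real-linear maps $W\to\mathbb C$ given by $v\mapsto(Uv)_{n-2}$ and $v\mapsto(Uv)_{n-1}$ have nonzero kernels. Choose a two-dimensional subspace $E\subset W$ containing a nonzero vector from each kernel. Each map has real rank at most one on $E$. After rotating rows $n-2$ and $n-1$, both are therefore real on $E$.

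Let $v_1,v_2$ be an orthonormal basis of $E$. The vectors $Uv_1$ and $Uv_2$ are orthogonal, and their first $n-1$ coordinates are real. Hence $(Uv_1)_n\overline{(Uv_2)_n}$ is real. Their last coordinates thus lie on a common real line through $0$, and a rotation of row $n$ makes both real.

Now (2) applies. By (1), $v_1^T\Sigma v_1+v_2^T\Sigma v_2\ge s_{n-1}+s_n$, which gives (T3). ∎

## 3. Two-by-two blocks

**Lemma 1.** *For $a\ge b\ge0$, the set $M(a,b)$ is the rectangle of all $(x,y)\in\mathbb R^2$ with*

$$
|x-y|\le a-b\le x+y\le a+b.\tag{3}
$$

*Proof.* Condition (3) forces $x,y\ge0$, so we may assume this. The singular values of a $2\times2$ matrix are determined by its Frobenius norm and the modulus of its determinant. Thus $\begin{pmatrix}x&c\\c&y\end{pmatrix}$ has singular values $a,b$ exactly when

$$
|c^2|=\gamma:=\tfrac12(a^2+b^2-x^2-y^2)\qquad\text{and}\qquad|xy-c^2|=ab.
$$

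Such a $c\in\mathbb C$ exists exactly when the three triangle inequalities

$$
ab\le xy+\gamma,\qquad\gamma\le ab+xy,\qquad xy\le ab+\gamma
$$

hold. (The first and third imply $\gamma\ge0$.) These rearrange to the squares of the three inequalities in (3). ∎

We use the lemma through two operations.

**Replacement.** Let $C$ be a principal submatrix of a symmetric matrix $B$, and let $C'$ be symmetric with the same singular values as $C$. By Takagi's factorization, $C'=VCV^T$ for some unitary $V$. Extend $V$ by the identity on the other coordinates. The resulting congruence replaces $C$ by $C'$. It preserves the singular values of $B$ and the complementary principal submatrix.

**Subtraction.** Suppose that $B$ has nonnegative diagonal and that $b_{ij}=0$ for some $i\ne j$. The principal submatrix on $\{i,j\}$ then has singular values $b_{ii},b_{jj}$. By (3), $(a-\delta,b-\delta)\in M(a,b)$ for $0\le\delta\le b$. So a replacement subtracts any $\delta\in[0,\min(b_{ii},b_{jj})]$ from both $b_{ii}$ and $b_{jj}$. Only rows and columns $i,j$ change.

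**Lemma 2.** *Let $r$ be nonnegative and decreasing. Suppose that $z\in M(s)$ satisfies $z_1+\dots+z_k\ge R_k$ for all $k$, with equality for $k=n$. Then $r\in M(s)$.*

*Proof.* Suppose $z\ne r$. Let $i$ be the first index with $z_i\ne r_i$, and let $j$ be the first index with $z_j<r_j$. Then $i<j$ and $z_i>r_i\ge r_j>z_j$. Put $\varepsilon=\min(z_i-r_i,\,r_j-z_j)$.

Take a symmetric matrix with singular values $s$ and diagonal $z$. Let $a\ge b$ be the singular values of its principal submatrix on $\{i,j\}$, so that $(z_i,z_j)$ satisfies (3). The pair $(z_i-\varepsilon,z_j+\varepsilon)$ has the same sum and a smaller absolute difference, so it also satisfies (3). A replacement puts this pair on the diagonal.

The only partial sums that change are those with $i\le k<j$. They drop by $\varepsilon$, and they exceeded $R_k$ by at least $z_i-r_i\ge\varepsilon$. So the new diagonal satisfies the hypothesis and agrees with $r$ in more positions. Repeat until it equals $r$. ∎

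## 4. Diagonals with one nonzero entry

Put $\eta_n=0$, and for $0\le p<n$ define

$$
\eta_p=\begin{cases}\max(0,\;s_{p+1}-s_{p+2}-\dots-s_n)&\text{if }n-p\ne3,\\[2pt] |s_{n-2}-s_{n-1}-s_n|&\text{if }n-p=3.\end{cases}\tag{4}
$$

Thus $\eta_p$ depends only on the tail $(s_{p+1},\dots,s_n)$, and $0\le\eta_p\le s_{p+1}$. Moreover,

$$
\eta_p+\eta_{p+1}\le s_{p+1}\qquad(0\le p<n).\tag{5}
$$

For $p=n-1$ this is an equality. For smaller $p$ it follows from $\eta_{p+1}\le s_{p+2}$ and $\eta_p\le s_{p+1}-s_{p+2}$, unless the tail is a triple $(a,b,c)$ with $\eta_p=b+c-a$. In that case $\eta_p+\eta_{p+1}=2b-a\le a$.

**Lemma 3.** *If $\eta_0\le x\le s_1-\eta_1$, then $(x,0,\dots,0)\in M(s)$.*

*Proof.* We use induction on $n$. Note that $0\le x\le s_1$. For $n=1$ the hypothesis says $x=s_1$. For $n=2$ it says $x=s_1-s_2$, and Lemma 1 applies.

**The case $n=4$.** Use the sum and the difference of the two entries as coordinates in the plane. Then $M(a,b)$ is the product $[a-b,a+b]\times[-(a-b),a-b]$. The set of differences $M(s_1,s_3)-M(s_2,s_4)$ is therefore

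$$
[\,s_1-s_2-s_3-s_4,\ s_1-s_2+s_3+s_4\,]\times[-h,h],\qquad h=s_1+s_2-s_3-s_4.
$$

The hypothesis reads

$$
\max(0,\,s_1-s_2-s_3-s_4)\le x\le s_1-|s_2-s_3-s_4|,
$$

so $x$ lies in both factors. The pair $(x,0)$, whose sum and difference are both $x$, thus belongs to the set of differences. That is, there are $u,v\ge0$ with

$$
(x+u,v)\in M(s_1,s_3),\qquad(u,v)\in M(s_2,s_4).
$$

The direct sum of two corresponding matrices has singular values $s$, diagonal $(x+u,v,u,v)$, and $b_{13}=b_{24}=0$. Subtract $u$ in positions $1,3$. This leaves $b_{24}=0$, so we can then subtract $v$ in positions $2,4$. The diagonal becomes $(x,0,0,0)$.

**The case $n=3$ or $n\ge5$.** Put $L=s_2+\dots+s_{n-1}$. We claim that some $t$ satisfies both

$$
|s_1-s_n-x|\le t\le s_1-|x-s_n|\tag{6}
$$

and

$$
2s_2-L\le t\le L.\tag{7}
$$

The interval (6) is nonempty because

$$
|s_1-s_n-x|+|x-s_n|=\max\bigl(|s_1-2s_n|,\,|s_1-2x|\bigr)\le s_1.
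$$

The interval (7) is nonempty because $L\ge s_2$. They meet if the left endpoint of each is at most the right endpoint of the other. This amounts to four inequalities:

- $s_1-s_n-x\le L$, which follows from $x\ge\eta_0$.
- $x+s_n-s_1\le L$, which follows from $x\le s_1$ and $s_n\le L$.
- $2s_2-L\le s_1+s_n-x$, which follows from $x\le s_1-\eta_1$.
- $2s_2-L\le s_1-s_n+x$. For $n\ge5$ this holds because $2s_2-L\le s_2-s_3\le s_1-s_n$. For $n=3$ it says $x\ge s_2+s_3-s_1$, which follows from $x\ge\eta_0$.

This proves the claim.

Condition (6) is a rearrangement of (3) and says that $(x,t)\in M(s_1,s_n)$. Take the direct sum of a corresponding $2\times2$ matrix with $\operatorname{diag}(s_2,\dots,s_{n-1})$. It has singular values $s$ and first diagonal entry $x$. The principal submatrix complementary to that entry is

$$
C=\operatorname{diag}(t,s_2,\dots,s_{n-1}).
$$

By (7), no diagonal entry of $C$ exceeds the sum of the others. Since $n-1\ne3$, the number $\eta_0$ formed from these entries in decreasing order is $0$. By (5), the induction hypothesis applies to them with $0$ in place of $x$. It gives a symmetric matrix with zero diagonal and the same singular values as $C$. Replace $C$ by that matrix. ∎

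## 5. Sufficiency

Assume (T1)–(T3). For $n=1$ they say $r_1=s_1$, so let $n\ge2$. We first note that

$$
2R_p-m\le S_p-\eta_p\qquad(0\le p<n).\tag{8}
$$

To see this, put $g=s_{p+1}-s_{p+2}-\dots-s_n$. The left side is at most $R_p\le S_p$ by (T1), and at most $S_p-g$ by (T2) with $k=p+1$. When $n-p=3$, it is also at most $S_p+g$ by (T3). In view of (4), these bounds give (8).

It now suffices to find $z\in M(s)$ as in Lemma 2. Since $m\le\sigma=S_{n-1}+\eta_{n-1}$, there is a least $p\in\{1,\dots,n-1\}$ with $m\le S_p+\eta_p$. Then

$$
S_{p-1}+\eta_{p-1}\le m\le S_p+\eta_p.
$$

The lower bound comes from minimality if $p>1$. If $p=1$, it is (8) at index $0$.

**Case 1: $m\le S_p-\eta_p$.** The number $x=m-S_{p-1}$ satisfies $\eta_{p-1}\le x\le s_p-\eta_p$. Apply Lemma 3 to $(s_p,\dots,s_n)$ and take the direct sum with $\operatorname{diag}(s_1,\dots,s_{p-1})$. This gives

$$
z=(s_1,\dots,s_{p-1},\,x,\,0,\dots,0)\in M(s).
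$$

The $k$th partial sum of $z$ is $S_k$ for $k<p$ and $m$ for $k\ge p$. In both cases it is at least $R_k$.

**Case 2: $m>S_p-\eta_p$.** Write $m=S_p+\eta_p-2\delta$, so that $0\le\delta\le\eta_p\le s_p$. By (5), Lemma 3 applies to $(s_{p+1},\dots,s_n)$ with $x=\eta_p$. The direct sum with $\operatorname{diag}(s_1,\dots,s_p)$ has diagonal $(s_1,\dots,s_p,\eta_p,0,\dots,0)$, and its $(p,p+1)$ entry is zero. Subtracting $\delta$ in positions $p,p+1$ gives

$$
z=(s_1,\dots,s_{p-1},\,s_p-\delta,\,\eta_p-\delta,\,0,\dots,0)\in M(s).
$$

The $k$th partial sum of $z$ is $S_k$ for $k<p$ and $m$ for $k>p$. For $k=p$ it is

$$
S_p-\delta=\tfrac12(m+S_p-\eta_p)\ge R_p
$$

by (8).

In both cases Lemma 2 gives $r\in M(s)$. This completes the proof of the theorem. ∎

## 6. Remarks

**The length of the construction.** Call a unitary congruence *plane* if it acts on only two coordinates. Start from $\Sigma$ and disregard permutations. Lemma 3 uses $0$, $1$ and $4$ plane congruences in orders $1$, $2$ and $4$. Each inductive step adds one, because the block $C$ is already diagonal. So Lemma 3 uses at most $n$ in order $n$, and either case of Section 5 reaches $z$ with at most $n$.

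Lemma 2 uses at most $n-1$ more, since two vectors with the same sum cannot differ in exactly one position. The matrix in the theorem can therefore be taken to be $U\Sigma U^T$, where $U$ is the product of a monomial unitary matrix and at most $2n-1$ unitary matrices acting on two coordinates each.

**Why order four is separate.** The inductive step of Lemma 3 needs a symmetric matrix of order $n-1$ with zero diagonal. In every order except three, one exists whenever no singular value exceeds the sum of the others. In order three, (T2) and (T3) force $s_1=s_2+s_3$. So the step from order three to order four is unavailable, and order four is a base case.
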